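# Satellite peaks and valleys in the density of states on a random lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Laplacian on a random lattice with Poisson connectivity of fixed mean $q$. At large eigenvalue $E$ its integrated density of states is known to decay roughly like $e^{-E\log E}$, and replica calculations predict a peak near every integer. We determine rigorously what lies between these peaks. Every totally real algebraic integer $\theta$, and no other number, gives a sequence of peaks at $E=k+\theta$ with $k$ integer. They come from clusters of adjacent highly connected sites, and we compute their weights up to a factor $1+o(1)$. At almost every offset $\theta$, and at every non-integer rational one, a window of width $1/E$ has the much smaller weight $\exp[-E\log E\,(\log_2\log E+O(1))]$. No valley is deeper, and the same law holds down to windows of width $\exp(-E^{1/3})$.

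---

Slow relaxation in glasses has often been pictured as a walk on a sparse network of configurations [1], and the same linear algebra governs the vibrations of a network of springs. In both problems the basic quantity is the eigenvalue distribution of the Laplacian. Bray and Rodgers [2] studied it on the lattice where each pair of $N$ sites is joined with probability $q/N$. The Lifshitz tail that they predicted at small eigenvalues has since been proved for $q<1$ [3] and for $q>1$ [4]. This letter concerns the opposite end of the spectrum.

Biroli and Monasson [5] observed regularly spaced peaks there. They attributed each peak to a single site of unusual connectivity and gave it the corresponding Poisson weight. Their single defect approximation was followed by other approximation schemes and by cavity computations [6–8]. Fortin [9] derived an asymptotic formula for the tail from replica saddle points. It contains a monotonic term of order $\exp(-q\lambda\log\lambda+q\lambda-q)$, up to powers of the rescaled eigenvalue $\lambda=E/q$, and oscillating terms which diverge when $E$ is an integer. He left open the origin of this periodicity, and whether the peaks are Dirac peaks or power-law divergences.

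The rigorous result known to us is that the weight above $E$ equals $\exp[-(1+o(1))E\log E]$. It is attributed to Sattler in [4], and it does not distinguish peaks from valleys. The influence of highly connected sites on the extreme eigenvalues of the adjacency matrix is understood in much more detail [10, 11].

Our aim is to describe the whole interval between two peaks. That clusters of impurities create satellite levels is an old idea of Lifshitz [12]. Here a cluster of $m$ adjacent sites with connectivities close to $k$ creates levels near $k+1+x$, where $x$ is an eigenvalue of an $m\times m$ integer matrix. We prove that these levels account for the entire tail. This gives the weight of fixed intervals up to a factor $1+o(1)$ (Theorem 1). To approach a typical number within $\eta$, a cluster needs $\log_2\log(1/\eta)+O(1)$ sites, until cheaper adjustments take over near $\eta=1/E$. A short window around a typical large $E$ therefore has weight

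$$\exp\big[-E\log E\,\big(\log_2\log E+O(1)\big)\big],$$

which is smaller than every power of the weight of the neighbouring main peak (Theorem 2).

Let $A$ be the adjacency matrix of the lattice, $D$ the diagonal matrix of the connectivities $d_v$, and $L=D-A$. The diffusion equation of [2, 5, 9] is $dc/dt=-Lc/q$. We fix any $q>0$ and use two standard facts.

- The averaged eigenvalue distribution $\mu_N$ of $L$ converges weakly to a probability measure $\mu$ as $N\to\infty$ [3, 4].
- The lattice converges locally to the Galton–Watson tree with offspring law $p_j=e^{-q}q^j/j!$. That is, the expected site average of any bounded function of a ball of fixed radius converges to its expectation at the root of this tree [13].

The distribution $P(\lambda)d\lambda$ of [9] is $\mu$ in the variable $\lambda=E/q$. We define the *depth* of a window by

$$F(E,\eta)=-\frac{\log\mu([E-\eta,E+\eta])}{E\log E}.\tag{1}$$

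Unless stated otherwise, $C$ denotes constants depending only on $q$.

We first eliminate the ordinary sites. For a large integer $k$ put

$$\Lambda=\log^2k,\qquad \delta=k^{-1}\log^5k,\qquad \epsilon=e^{-k\Lambda/2}.$$

A site is a *defect* if $d_v\ge k/5$, and a *cluster* is a connected component of the graph induced on the defects. A *weighted tree* $\tau$ is a finite tree $T$ with an integer $a_v$ on each site. Its eigenvalues are those of

$$h_\tau=\mathrm{diag}(a_v)-A_T,$$

and weighted forests are treated in the same way. A cluster without cycles is a weighted tree with $a_v=d_v-k$.

Let $\tau$ have $n\le\Lambda$ sites, with degrees $t_v$ inside $T$ and with $k+a_v\ge k/5$. As $N\to\infty$, the expected number per site of clusters isomorphic to $\tau$ tends to

$$w(\tau)=\frac{q^{n-1}}{|\mathrm{Aut}\,\tau|}\prod_v p_{j_v}\rho^{\,j_v},\qquad j_v=k+a_v-t_v,\qquad \rho=\sum_{j+1<k/5}p_j.\tag{2}$$

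Indeed, there are asymptotically $N^n/|\mathrm{Aut}\,\tau|$ placements, and the bonds are present with probability $(q/N)^{n-1}$. Site $v$ must then have $j_v$ further neighbours, none of them a defect. We denote by $\nu_k$ the measure which puts mass $w(\tau)$ on each eigenvalue of each such $\tau$, counted with multiplicity.

**Proposition 1.** *For large $k$ and $-3\le x_1\le x_2\le3$,*

$$\nu_k([x_1+2\delta,x_2-2\delta])-\epsilon\ \le\ \mu(k+1+[x_1,x_2])\ \le\ \nu_k([x_1-2\delta,x_2+2\delta])+\epsilon.\tag{3}$$

*Proof.* Let $H$ be the set of defects, $R$ its complement, and $|E-k|\le5$. The block $L_{RR}$ satisfies $0\le L_{RR}\le2D_{RR}\le E/2$. By Sylvester's law of inertia, the number $n_L(E)$ of eigenvalues of $L$ above $E$ is the number of positive eigenvalues of

$$S=L_{HH}-E+A_{HR}(E-L_{RR})^{-1}A_{RH}.$$

Write $(E-L_{RR})^{-1}=1/E+Q$, so that $0\le Q\le2L_{RR}/E^2\le4D_{RR}/E^2$. Then

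$$S=\Big(1+\frac1E\Big)(L_{HH}+1-E)+\frac YE+A_{HR}QA_{RH},\qquad Y=A_{HR}A_{RH}-L_{HH}-1.\tag{4}$$

For $v\in H$, let $s_v$ count the paths of length one or two from $v$ to another defect, and let $y_v=\sum_{u\sim v}d_u$. The entry $Y_{vv}$ is $-1$ minus the number of defects adjacent to $v$. For $v'\ne v$, the entry $Y_{vv'}$ is $A_{vv'}$ plus the number of common neighbours in $R$. Row $v$ of $Y$ thus has absolute sum at most $1+2s_v$, which gives $\pm Y\le\mathrm{diag}(1+2s_v)$.

A neighbour of $v$ is adjacent to at most $1+s_v$ defects. By the Cauchy–Schwarz inequality,

$$0\le\langle\psi,A_{HR}QA_{RH}\psi\rangle\le\frac4{E^2}\sum_{u\in R}d_u\Big(\sum_{v\in H,\,v\sim u}\psi_v\Big)^2\le\frac4{E^2}\sum_{v\in H}(1+s_v)\,y_v\psi_v^2 .$$

Call $v$ *regular* if its ball of radius 3 is a tree with at most $k\Lambda$ sites. Then $y_v\le k\Lambda$. Also $s_v\le6\Lambda$, since each defect at distance one or two has at least $k/5-1$ children in that ball.

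The sum of the last two terms of (4) therefore lies between $-\delta-\Pi$ and $\delta+\Pi$, where $\Pi\ge0$ is diagonal and supported on the $N_{\rm irr}$ irregular defects. Let $n_H(E)$ count the eigenvalues of $L_{HH}+1$ above $E$. Since $\Pi$ has rank at most $N_{\rm irr}$,

$$n_H(E+\delta)-N_{\rm irr}\le n_L(E)\le n_H(E-\delta)+N_{\rm irr}.\tag{5}$$

The size of the ball of radius 3 in the Galton–Watson tree has all exponential moments. The limiting density of irregular sites is therefore at most $Ce^{-k\Lambda}$.

The matrix $L_{HH}+1$ is a direct sum over clusters. Tree clusters with at most $\Lambda$ sites give the blocks $k+1+h_\tau$, and hence the measure $\nu_k$ in the limit. Clusters of that size with a cycle have density zero. For the larger clusters we use the bound $\sum_{i\ge j}p_i\le(eq/j)^j$, which gives

$$\alpha:=\sum_{i\ge k-\sqrt k-\Lambda}p_i\le k^{-k}e^{Ck},\qquad \beta:=\sum_{i\ge k/5-\Lambda}p_i\le k^{-k/5}e^{Ck}.\tag{6}$$

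A site in a larger cluster is the root of a subtree made of $n=\lfloor\Lambda\rfloor+1$ defects, and there are at most $4^n$ rooted trees with $n$ sites. The limiting density of such sites is at most $4^nq^{n-1}\beta^n\le e^{-k\Lambda}$.

Now subtract (5) at two energies, average, and let $N\to\infty$. For the lower bound in (3) use $\mu(I)\ge\limsup\mu_N(I)$ for the closed interval. For the upper bound, enlarge the interval by $\delta$ on each side and use $\mu(I)\le\liminf\mu_N(I)$ for open intervals. ∎

We next need to know which numbers a small cluster can produce. Let $\Theta_m$ be the set of eigenvalues of weighted trees with at most $m$ sites, with $\Theta_0=\emptyset$. Adding 1 to every weight shows that $\Theta_m$ has period 1. The following estimate allows sites with large weights to be removed.

**Lemma.** *Let $x$ be an eigenvalue of a weighted forest. Divide its sites into two sets $W$ and $U$, and suppose that $\sigma=\sum_{u\in U}|a_u-x|^{-1}\le1/2$. Then $W$ is not empty, and the forest induced on $W$ has an eigenvalue within $2|W|\sigma$ of $x$.*

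*Proof.* Let $B=\mathrm{diag}(|a_u-x|)$ on $U$. The Hilbert–Schmidt norm of $B^{-1/2}A_{UU}B^{-1/2}$ is at most $\sigma$. Hence $h_{UU}-x$ is invertible and $\|B^{1/2}(h_{UU}-x)^{-1}B^{1/2}\|\le2$. An eigenvector $\psi$ must then have $\psi_W\ne0$, and it satisfies

$$(h_{WW}-x)\psi_W=A_{WU}(h_{UU}-x)^{-1}A_{UW}\psi_W .$$

Since $\|B^{-1/2}A_{UW}\|^2\le|W|\sigma$, the right side has norm at most $2|W|\sigma\|\psi_W\|$. ∎

We shall use the following four facts.

(i) *The set $\Theta_m$ is closed. If a compact set avoids $\Theta_{m-1}$, only finitely many weighted trees with at most $m$ sites have an eigenvalue in it.* Take infinitely many distinct such trees, with eigenvalues converging to $x$. Along a subsequence the underlying tree is fixed, and each weight is either constant or tends to infinity in modulus. At least one weight diverges. The Lemma, applied with $U$ the set of diverging weights, gives $x\in\Theta_{m-1}$. Both statements follow.

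(ii) *Let $k$ be large, and let a weighted tree with at most $\Lambda$ sites have an eigenvalue $x$ with $|x|\le4$. After deleting all sites with $|a_v|>\sqrt k$, there remains an eigenvalue within $k^{-1/3}$ of $x$.* This is the Lemma with $\sigma\le\Lambda/(\sqrt k-4)$.

(iii) *Call a defect strong if $a_v\ge-\sqrt k$. Clusters with at least $m\ge1$ strong defects contribute at most $k^{-mk}e^{Cmk}$ to the mass of $\nu_k$. Those among them with more than $m$ sites contribute at most $k^{-(m+1/5)k}e^{Cmk}$.* By (2) and (6), the contribution of such clusters with $n$ sites is at most $n\,4^n2^nq^{n-1}\alpha^m\beta^{n-m}$. It suffices to sum over $n\ge m$, or over $n>m$.

(iv) *For every real $\theta$ and every $m\ge2$,*

$$\mathrm{dist}(\theta,\Theta_m)\le2^{-2^{m-2}}.\tag{7}$$

This is the greedy algorithm for Egyptian fractions. Consider a star with central weight $a_0=\lfloor\theta\rfloor$ and leaf weights $a_i$, and let $r=\theta-a_0-\sum_i(\theta-a_i)^{-1}$. The trial vector equal to 1 at the centre and to $-(\theta-a_i)^{-1}$ on the leaves shows that some eigenvalue lies within $|r|$ of $\theta$. With no leaves, $0\le r<1$. If $r>0$, adding a leaf with $\theta-a_i\in[1/r,1/r+1)$ replaces $r$ by a number in $[0,r^2/(1+r))$. Iterating gives (7).

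We can now compute the weight of a fixed interval. Let $J\subset[-2,2]$ be a closed interval of positive length. Let $m$ be the least integer such that $J$ meets $\Theta_m$, which exists by (7). By (i), the set $\mathcal F$ of weighted trees with $m$ sites and an eigenvalue in $J$ is finite. Let $n_J(\tau)$ be the number of eigenvalues of $\tau$ in $J$, and put

$$\omega=\min_{\tau\in\mathcal F}\mathrm{tr}\,h_\tau,\qquad c_J=\sum_{\tau\in\mathcal F,\ \mathrm{tr}\,h_\tau=\omega}\frac{n_J(\tau)}{|\mathrm{Aut}\,\tau|}.$$

**Theorem 1.** *Suppose that the endpoints of $J$ are not in $\Theta_m$, as is the case when they are non-integer rationals. Then, as $k\to\infty$,*

$$\mu(k+1+J)=(1+o(1))\;c_J\,q^{m-1}\,p_k^{\,m}\,\Big(\frac kq\Big)^{2m-2-\omega}.\tag{8}$$

*All but a vanishing fraction of this weight lies within $2k^{-1}\log^5k$ of the finite set $k+1+(J\cap\Theta_m)$.*

*Proof.* By (i), some fixed neighbourhood of $J$ avoids $\Theta_{m-1}$ and meets $\Theta_m$ only inside $J$. By (ii), for large $k$ every cluster counted in the upper bound (3) has at least $m$ strong defects. Those with exactly $m$ sites belong to $\mathcal F$, and (iii) bounds the contribution of the others. Hence

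$$\mu(k+1+J)\le\sum_{\tau\in\mathcal F}n_J(\tau)w(\tau)+k^{-(m+1/5)k}e^{Cmk}+\epsilon .$$

Apply the lower bound (3) to the intervals of half-width $2\delta$ around the points of $J\cap\Theta_m$. After translation by $k+1$, these intervals carry at least the same sum, minus $O(\epsilon)$.

For fixed $\tau$ we have $\rho^{\,j_v}\to1$ and $p_{k+j}\sim p_k(q/k)^j$, while $\sum_v(a_v-t_v)=\mathrm{tr}\,h_\tau-2(m-1)$. Therefore

$$w(\tau)\sim|\mathrm{Aut}\,\tau|^{-1}q^{m-1}p_k^m(k/q)^{2m-2-\mathrm{tr}\,h_\tau}.$$

The trees of least trace dominate. Their weight is $k^{-mk}e^{O(k)}$, so the error terms are negligible. ∎

For $m=1$ we have $\Theta_1=\mathbb Z$, and (8) gives a peak of weight $p_k$ at $E=k+1$, as anticipated in [5]. The cases $m\ge2$ lie beyond the single defect approximation. For $m=2$ the new offsets are, modulo 1, the numbers $\pm\xi_j$ with

$$\xi_j=\frac{\sqrt{j^2+4}-j}2,\qquad j\ge1 .$$

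The offset $\pm\xi_j$ comes from a unique tree, the bond with weights $(0,\mp j)$, so that

$$\text{weight of the peak at }k+1\pm\xi_j\ \sim\ q\,p_k^2\,(k/q)^{2\pm j}.\tag{9}$$

In particular there are satellites at the golden-mean offsets $\pm0.618\ldots$

In general, each $\theta\in\Theta_m\setminus\Theta_{m-1}$ is isolated in $\Theta_m$. It carries peaks of weight $p_k^m$ times a constant and a power of $k$. If $\theta$ belongs to no $\Theta_m$, then for each $m$ a small enough fixed interval around $k+\theta$ has weight $o(p_k^m)$.

Every element of $\Theta_m$ is a totally real algebraic integer, being an eigenvalue of a symmetric integer matrix. Conversely, Salez [14] proved that every totally real algebraic integer is an eigenvalue of the adjacency matrix of a finite tree. The offsets which carry a peak are therefore exactly the totally real algebraic integers. The order $m$ of the peak is a weighted version of the tree-complexity used in [15].

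We now turn to the valleys, where the window must shrink as $E$ grows. Let $m(E,\eta)$ be the least $m$ with $\mathrm{dist}(E,\Theta_m)\le\eta$. We claim that, uniformly as $E\to\infty$ through all real values,

$$F(E,\eta)\ge m(E,\eta+E^{-1/4})-o(1)\qquad\text{for }0<\eta\le1,\tag{10}$$

$$F(E,\eta)\le m(E,\eta-E^{-1/4})+o(1)\qquad\text{for }2E^{-1/4}\le\eta\le1.\tag{11}$$

Take $k=\lfloor E\rfloor-1$. By (7), both integers on the right are $O(\log\log E)$. Hence $\epsilon$ is negligible, and a factor $e^{Cmk}$ changes $F$ by $o(1)$.

For (10), fact (ii) shows that each cluster counted in the upper bound (3) has at least $m(E,\eta+E^{-1/4})$ strong defects, and we apply (iii).

For (11), choose a weighted tree with $m=m(E,\eta-E^{-1/4})$ sites and an eigenvalue within $\eta-E^{-1/4}$ of $E-k-1$. Delete sites as in (ii), and keep a component with an eigenvalue within $\eta-2\delta$ of $E-k-1$. All its weights satisfy $|a_v|\le\sqrt k$, so (2) gives $w\ge k^{-mk}e^{-Cmk}$. The lower bound (3) completes the argument.

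The depth is thus governed by a problem of Diophantine approximation. We call $\theta$ *generic*, with constant $K>0$, if

$$\mathrm{dist}(\theta,\Theta_m)\ge\exp(-K2^m)\qquad\text{for all }m\ge1 .\tag{12}$$

By (7), the growth $2^m$ in this condition cannot be replaced by a slower one. In the next proof, the sorting of weights by size parallels the treatment of sums of unit fractions in [16].

**Proposition 2.** *Lebesgue almost every real number is generic, and so is every non-integer rational number.*

*Proof.* Put $\langle a\rangle=|a|+3$ and $\varphi(a)=C_*+\log\langle a\rangle+2\log\log\langle a\rangle$. We first show that, for some $C_*=C_*(\theta)\ge1$, every nonempty weighted forest satisfies

$$\mathrm{dist}(\theta,\mathrm{spec}\,h)\ge\exp\Big(-\sum_v\varphi(a_v)\Big).\tag{13}$$

There are at most $4^n$ forests with $n$ sites, and $\zeta=\sum_a\langle a\rangle^{-1}\log^{-2}\langle a\rangle$ is finite. The set of $\theta$ where (13) fails has measure at most $\sum_{n\ge1}2n(4\zeta e^{-C_*})^n$. This tends to zero as $C_*\to\infty$, which settles almost every $\theta$.

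Now let $\theta$ be a non-integer rational with denominator $b$. It is not an algebraic integer, so $|\det(\theta-h)|\ge b^{-n}$. Every cofactor is bounded by

$$\prod_v(1+|\theta|+|a_v|+t_v)\le\big(e^2(1+|\theta|)\big)^n\prod_v\langle a_v\rangle,$$

since $\sum_v t_v<2n$. Cramer's rule gives $\|(\theta-h)^{-1}\|\le(2be^2(1+|\theta|))^n\prod_v\langle a_v\rangle$, which implies (13).

It remains to deduce (12) from (13). In this part the constants may depend on $\theta$. Let $x$ be an eigenvalue of a weighted tree with $n\le m$ sites. We may assume $|x-\theta|\le1/2$. Number the sites so that $|a_i-x|$ is nondecreasing, and set $\Phi_j=\sum_{i\le j}\varphi(a_i)\ge j$.

Suppose that an index $j$ satisfies

$$|x-\theta|\le\tfrac12e^{-\Phi_j},\tag{14}$$

as $j=0$ does. By (13), $x$ is at distance at least $\frac12e^{-\Phi_j}$ from the spectrum of the first $j$ sites. Hence $j<n$, and the Lemma gives

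$$\sum_{i>j}|a_i-x|^{-1}\ge\frac{e^{-\Phi_j}}{4(j+1)}.$$

There is therefore an $s\ge1$ with $|a_{j+s}-x|\le2^{s+2}(j+1)e^{\Phi_j}$. The same bound holds for the sites $j+1,\dots,j+s$. Each of them has $\varphi(a_i)\le\Phi_j+C(s+\log(2+\Phi_j))$, so

$$\Phi_{j+s}\le(s+1)\Phi_j+Cs\big(s+\log(2+\Phi_j)\big).\tag{15}$$

Start from $j=0$ and repeat the step $j\to j+s$ as long as (14) holds. Inequality (15) implies $2+\Phi_{j+s}\le C_1^{\,s}(2+\Phi_j)$ for some constant $C_1$. Thus $\log(2+\Phi_j)\le C(j+1)$ along the sequence. Inserting this in (15), and using $s+1\le2^s$, we obtain

$$2^{-(j+s)}\Phi_{j+s}\le2^{-j}\Phi_j+C(j+1)2^{-j}.$$

The last term is summable in $j$, so $\Phi_j\le C2^j$ along the sequence. The procedure stops at some $j\le m$ for which (14) fails. Hence $|x-\theta|>\frac12\exp(-C2^m)$. ∎

Our main result is that the depth follows this arithmetical law down to $\eta=1/E$, and then stops growing.

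**Theorem 2.** *There are a threshold $E_0(q)$ and an absolute constant $C_0$ such that the following holds for $E\ge E_0$. Write $X=\min(E,1/\eta)$.*

*(a) For every such $E$, and for $\exp(-E^{1/3})\le\eta\le1/32$,*

$$F(E,\eta)\le\log_2\log X+C_0 .$$

*(b) If $E\in\theta+\mathbb Z$ and $\theta$ is generic with constant $K$, then for $0<\eta\le1/32$,*

$$F(E,\eta)\ge\log_2\log X-\log_2(8K+4).$$

*In particular, for almost every $\theta$ and every non-integer rational $\theta$, at $E=k+\theta$ and uniformly in $\exp(-E^{1/3})\le\eta\le1/E$,*

$$\mu([E-\eta,E+\eta])=\exp\big[-E\log E\,\big(\log_2\log E+O_\theta(1)\big)\big].\tag{16}$$

*Proof of (b).* Let $m=m(E,\eta+E^{-1/4})$. By (12), $\exp(-K2^m)\le2X^{-1/4}$, so $\log X\le(4K+2)2^m$. By (10), $F\ge m-1$ for large $E$. ∎

*Proof of (a).* We shall build a tree $T$ whose Laplacian has an eigenvalue within $\eta$ of $E$. It will be rooted, no site will have more than $E$ children, and its number of sites will satisfy

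$$n\le E\,(\log_2\log X+C_2)\tag{17}$$

with $C_2$ absolute. This suffices. The density of connected components of the lattice isomorphic to $T$ tends to $q^{n-1}e^{-qn}/|\mathrm{Aut}\,T|$, and $|\mathrm{Aut}\,T|\le nE^n$. The window therefore has weight at least $\exp(-n\log E-Cn)$, and $Cn\le E\log E$ for large $E$.

The tree consists of branches attached to a central site. For a non-central site $u$, define recursively

$$g_u=\Big(E-d_u-\sum_{u'\text{ child of }u}g_{u'}\Big)^{-1}.$$

Let $\psi=1$ at the centre, and $\psi_u=-g_u\psi_{\mathrm{parent}(u)}$ elsewhere. Then $(L-E)\psi$ vanishes except at the centre, where it equals $-r$, with

$$r=E-\sum_{u\sim\text{centre}}(1+g_u).$$

Some eigenvalue thus lies within $|r|$ of $E$, and our task is to make the residual $r$ small.

All branches will be *brooms*. The broom $(\ell,j)$ is a path of $\ell$ sites, attached to the centre at one end and carrying $j$ leaves at the other. The broom $(1,0)$ is a single leaf. Put $c=E/(E-1)\le2$. The value of $g$ at the first site of the broom is $g(\ell,j)=Z_{\ell-1}(j)/Z_\ell(j)$, where

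$$Z_0=1,\qquad Z_1=E-1-cj,\qquad Z_{\ell+1}=(E-2)Z_\ell-Z_{\ell-1}.$$

Let $V_\ell$ solve the same recursion with $V_{-1}=0$ and $V_0=1$. Then $Z_\ell(j)=Z_\ell(0)-cjV_{\ell-1}$. The Wronskian of $Z(j)$ and $Z(0)$ is constant in $\ell$, which gives

$$g(\ell,j)-g(\ell,0)=\frac{cj}{Z_\ell(j)Z_\ell(0)}=\frac1{V_{\ell-1}}\Big(\frac1{Z_\ell(j)}-\frac1{Z_\ell(0)}\Big).$$

Taking the third difference in $j$, with integer step $b$, we find

$$\Delta:=g(\ell,3b)-3g(\ell,2b)+3g(\ell,b)-g(\ell,0)=\frac{6c^3b^3V_{\ell-1}^2}{\prod_{i=0}^3Z_\ell(ib)} .$$

Suppose that $\ell\le E^{1/3}$ and $b\le E^{2/3}+1$. Then $Z_1(ib)=E(1-O(E^{-1/3}))$ for $0\le i\le3$. All later ratios of consecutive terms of $Z$ lie in $[E-3,E-2]$, as do the ratios $V_1/V_0,V_2/V_1,\dots$ Therefore, uniformly,

$$\Delta=(6+o(1))\,b^3E^{-2\ell-2},\tag{18}$$

and the four values of $g$ in $\Delta$ lie in $(0,2/E]$.

A *switch* is a group of four branches. When it is off, it consists of one broom $(\ell,0)$ and three brooms $(\ell,2b)$. When it is on, it consists of one broom $(\ell,3b)$ and three brooms $(\ell,b)$. Turning it on lowers $r$ by $\Delta$. In either state it has $4\ell+6b\le7E^{2/3}$ sites.

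Put $z_i=2^{-i}E^{-2}$ for $0\le i\le I$, where $I\le2E^{1/3}$ is the least index with $50z_I\le\exp(-E^{1/3})$. For each $i$, choose $\ell\ge1$ with $E^{-2\ell-2}<z_i\le E^{-2\ell}$, and let $b=\lceil(z_iE^{2\ell+2})^{1/3}\rceil$. These values are in the range of (18), and they define a switch with $\Delta_i\in[5z_i,50z_i]$. The construction now proceeds in three steps.

*First step.* Attach to the centre 20 switches of each type $i$, all off. This uses $O(E^{1/3})$ branches and $O(E)$ sites. Then attach leaves, each of which lowers $r$ by $c$, until $0\le r<c$. There are $E-O(E^{1/3})$ such leaves.

*Second step.* Replacing one of these leaves by a broom $(1,j)$ lowers $r$ by $1/Z_1(j)-1/(E-1)$. If $Z_1(j)>0$, it adds fewer than $E$ sites. With $Z_1(j)\in[16,18)$ the decrease lies in $[1/20,1/16]$, so at most 40 replacements bring $r$ into $[0,1/16]$.

We then proceed greedily. Put $u=r+1/(E-1)$, and use the largest $j\ge0$ with $Z_1(j)\ge1/u$. Since $Z_1(j)<1/u+c$, the new residual $r'=u-1/Z_1(j)$ satisfies

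$$0\le r'\le\min(r,2u^2).$$

As long as $r\ge1/(E-1)$, this gives $8r'\le(8r)^2$. After $\lceil\log_2\log_2X\rceil$ greedy replacements we therefore have $r\le2/X$. One more gives $r\le32/X^2$. If $X=1/\eta$, this is at most $\eta$ and we are done.

*Third step.* Otherwise $X=E$, and $0\le r\le100z_0$. Whenever $0\le r\le100z_i$, we turn on $\lfloor r/\Delta_i\rfloor\le20$ switches of type $i$. This leaves $0\le r<50z_i=100z_{i+1}$. After $i=I$ we have $r<\exp(-E^{1/3})\le\eta$.

The number of sites satisfies (17). The centre has at most $E$ children, because $r\ge0$ and every $g_u$ is positive. The same bound holds at the other sites by construction. ∎

Theorem 2 also bounds the density $\varrho$ of the absolutely continuous part of $\mu$. Let $G_K$ be the set of $\theta\in[0,1)$ that satisfy (12). It is covered by at most $k$ intervals of half-width $1/k$ centred in $G_K$. For large $k$, part (b) gives

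$$\mu(k+G_K)\le k\exp\big[-k\log k\,\big(\log_2\log k-\log_2(8K+4)\big)\big].$$

By Markov's inequality, $\varrho(k+\theta)$ exceeds $k^2$ times this bound only on a subset of $G_K$ of measure at most $k^{-2}$. The Borel–Cantelli lemma and Proposition 2 then show that, for almost every $\theta$ and all large $k$,

$$\varrho(k+\theta)\le\exp\big[-k\log k\,\big(\log_2\log k-C_\theta\big)\big].\tag{19}$$

These results answer the questions of [9] in the limit $\lambda\to\infty$ at fixed $q$. The period $1/q$ reflects the invariance of the sets $\Theta_m$ when every connectivity is raised by one. Each peak becomes a Dirac peak on the scale of this period. The exponential factor found in [9] is correct at the main peaks, since $p_k\sim(2\pi k)^{-1/2}\exp(-q\lambda\log\lambda+q\lambda-q)$ at $k=q\lambda$. However, there is no background of that size and there are no power-law flanks. At a fixed distance from the integers the weight is at most $p_k^2$ times a power of $k$. Midway between two main peaks it is given by (16), and it is smaller than any power of $p_k$. This does not conflict with the numerical curves of [5, 9] at $q=20$, where $k$ is only about $2q$.

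Some questions remain. We have not estimated the threshold $E_0(q)$, and we have made no statement about the localization of eigenvectors. The limit $\exp(-E^{1/3})$ in Theorem 2(a) comes from our construction and is probably not optimal. For $q>1$ it would be interesting to know whether (19) has a matching lower bound. The isolated trees used here contribute only atoms, so they cannot decide this.
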